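\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ep}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Zeros of $p$-adic quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $v_4(p)$ be the largest $n$ for which some quartic form in $n$
variables over $\Q_p$ has only the trivial zero, and let
$v_4=\max_p v_4(p)$. The main object of this paper is to show that
$v_4\le 130$. We first describe what is already known.

Artin's conjecture predicts that $v_4(p)=16$, and by the theorem of Ax and
Kochen \cite{AK} this is correct for all sufficiently large $p$. It fails
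for $p=2$, where Terjanian \cite{Ter1,Ter2} found forms in 18, and later 20,
variables with no non-trivial zero. The first reasonably small upper bounds
valid for every prime are due to Heath-Brown \cite{HB}, who proved that
\[v_4(3),\,v_4(7)\le 128,\qquad v_4(5)\le 312,\qquad
v_4(p)\le 120\quad(p\ge 11).\]
He went on to show \cite[Corollary 3]{HBsys} that $v_4(p)\le 48$ for
$p\ge 271919$. The prime 2 has been much the hardest. The bound
$v_4(2)\le 9126$ of \cite{HB} was lowered to 4221 in a note added in proof
(see \cite{HBicm}), and then to 3191 by Dumke \cite{Dumke}. We shall
establish the following estimates.

\begin{theorem}\label{odd}
We have
\begin{enumerate}
\item[(i)] $v_4(p)\le 64$ for every odd prime $p\ne 5$;
\item[(ii)] $v_4(5)\le 120$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{even}
We have $v_4(2)\le 130$.
\end{theorem}

Thus every quartic form in 131 variables over $\Q_p$ has a non-trivial zero,
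whatever the prime $p$. The arguments of \cite{HB} are confined to residue
fields of prime order. In its simplest form our method needs no such
restriction.

\begin{theorem}\label{all}
Let $K$ be any finite extension of any $\Q_p$. Then every quartic form over
$K$ in more than $632$ variables has a non-trivial zero.
\end{theorem}

These results do not determine $v_4(p)$ for any new prime, and the gap
$20\le v_4\le 130$ remains. As is observed in \cite{HB}, a bound for
$v_4(p)$ is also a bound for systems of four quadratic forms. The best
published estimate for such systems which covers all $p$ is 24, against a
conjectured value of 16.

Our framework is that of \cite{HB}. One supposes that $F$ has only the
trivial zero, sorts the vectors $\x$ into four ``levels'' according to the
valuation of $F(\x)$ modulo 4, and looks for auxiliary equations whose
solutions can have none of these levels. The expensive equations are the
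non-linear ones. For odd $p\ne5$ Heath-Brown uses two quadratic equations
for each level. We use his equations for only two levels at a time. This
produces a plane on which $F$ has a special shape, and such a plane allows
us to remove two levels with only three quadratic equations.

For $p=2$ the earlier arguments make $F$ nearly diagonal, so that Hensel's
Lemma can be applied, and this requires cubic equations. We work instead
with vectors which maximize $|\phi(\x)|^4/|F(\x)|$, for linear forms
$\phi$. A zero modulo 2 in the span of such vectors contradicts their
maximality, whether or not it is singular. As a result we need no cubic
equations, and at most six quadratic ones.

The maximizing device is modelled on the construction of orthogonal bases
for $p$-adic norms, as in Goldman and Iwahori \cite{GI}. Lemma \ref{norm}
is the quartic version of Springer's argument \cite{Spr} for cubic forms.
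In \S\ref{sec2} we use Chevalley's method modulo prime powers, in the
manner of Schanuel \cite{Sch} and Wilson \cite{Wil}. The idea of using a new
vector to improve an earlier choice, which appears in
\S\S\ref{secplane}--\ref{sec5}, comes from \cite{HB}. Theorem \ref{odd}(i)
depends on a lemma from that paper which was verified by machine for small
primes. Our other results involve no machine computation.

We fix the following notation. The field $K$ is a finite extension of
$\Q_p$, with normalized valuation $v$, uniformizer $\pi$ and residue field
$\F_q$. Throughout the paper $F$ is a quartic form on $K^n$ having only the
trivial zero. We put $\nu(\x)=v(F(\x))$, and the \emph{level} of a non-zero
vector $\x$ is the class of $\nu(\x)$ modulo 4. We write
\[F(s\x+t\y)=F(\x)s^4+L(\x,\y)s^3t+H(\x,\y)s^2t^2+L(\y,\x)st^3+F(\y)t^4,\]
so that $L(\x,\y)$ is linear in $\y$, while $H(\x,\y)$ is symmetric and
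quadratic in each argument. Finally we set
\[h(\x,\y)=v(H(\x,\y)),\qquad \delta(\x,\y)=\nu(\x)+\nu(\y)-2h(\x,\y).\]
Multiplying $\y$ by $\pi$ adds 4 to $\nu(\y)$ and 2 to $h(\x,\y)$, and does
not change $\delta(\x,\y)$.

\section{Preliminaries}

Let $\beta(j,m)$ be the largest number of variables in which there are $j$
quadratic forms over $K$ with no common linear space of zeros of projective
dimension $m$. Put $\beta(j)=\beta(j,0)$.

\begin{lemma}\label{quad}
We have
\[\beta(2)\le 8,\quad\beta(3)\le16,\quad\beta(4)\le24,\quad\beta(5)\le40,
\quad\beta(6)\le56,\quad\beta(16)\le496,\]
and also $\beta(4,8)\le 56$ and $\beta(6,8)\le112$.
\end{lemma}

These bounds are known; see \cite{HBsurvey} for an account. They follow from
$\beta(1)=4$, the obvious inequality $\beta(j+k,m)\le\beta(j,\beta(k,m))$,
and the estimates
\[\beta(j,m)\le\beta(j)+(j+1)m,\qquad \beta(2,m)\le 2m+8.\]
The first estimate is due to Leep \cite{Leep1}. The second comes from
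Dietmann's application \cite{Diet} of Amer's theorem, together with Leep's
theorem \cite{Leep2} that every quadratic form in nine variables over $K(T)$
has a non-trivial zero.

If $\pi^{-r}F(t_1\x_1+\dots+t_k\x_k)$ has integral coefficients we call its
image in $\F_q[t_1,\dots,t_k]$ the \emph{$r$-reduction} of $F$ on
$\x_1,\dots,\x_k$. No reduction can have a non-singular zero. Indeed
Hensel's Lemma would lift it to a zero of $F$ at which the gradient is
non-zero, and such a zero is non-trivial. We shall use this fact repeatedly.

\begin{lemma}\label{newton}
For non-zero $\x,\y$ we have
\[v(L(\x,\y))\ge\min\left\{\frac{3\nu(\x)+\nu(\y)}{4},\;
\frac{\nu(\x)+h(\x,\y)}{2}\right\}.\]
In particular, if $\nu(\x)$, $\nu(\y)$ and $h(\x,\y)$ are all at least $r$,
then $v(L(\x,\y))\ge r$, with strict inequality if $\nu(\x)>r$.
\end{lemma}

If the inequality failed, the first side of the Newton polygon of
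$F(\x+t\y)$ would end at abscissa 1 or 3. There would then be a side of
length one, and hence a simple root $t\in K$. Since the root is simple we
would have $\x+t\y\ne\mathbf{0}$, which is a contradiction.

We call a pair $\x,\y$ \emph{hyperbolic} if
$h(\x,\y)<\min\{\nu(\x),\nu(\y)\}$. By Lemma \ref{newton}, the
$h(\x,\y)$-reduction on such a pair is $\gamma s^2t^2$ with $\gamma\ne0$.
In particular
\begin{equation}\label{hyp}
\nu(\x+\y)=h(\x,\y)\quad\mbox{for a hyperbolic pair.}
\end{equation}
Our next lemma shows that integrality can be tested on pairs.

\begin{lemma}\label{pairs}
Suppose that $\nu(\x_i)\ge r$ for $1\le i\le k$, and let $m$ be the least
valuation of a coefficient of $F(t_1\x_1+\dots+t_k\x_k)$.
\begin{enumerate}
\item[(i)] If $h(\x_i,\x_j)\ge r-1$ for all $i\ne j$, then $m\ge r-1$.
\item[(ii)] If $q>2$ and $h(\x_i,\x_j)\ge r$ for all $i\ne j$, then
$m\ge r$.
\end{enumerate}
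\end{lemma}

Suppose that the conclusion is false, and let $g\ne0$ be the $m$-reduction.
It has no terms $t_i^4$, $t_i^2t_j^2$ or $t_i^3t_j$, by hypothesis and Lemma
\ref{newton}. If all its monomials are squarefree, then its restriction to
four suitable variables is $at_1t_2t_3t_4$ with $a\ne0$, and this has a
non-singular zero. We may therefore assume that its restriction to the first
three variables is
\[t_1t_2t_3(at_1+bt_2+ct_3),\qquad a\ne0.\]
In case (ii) we obtain a non-singular zero by taking $t_3=0$ and
$t_1t_2(at_1+bt_2)\ne0$. In case (i) we have $m+2\le r$. The
$(m+2)$-reduction on $\x_1,\pi\x_2,\pi\x_3$ is then defined, and takes the
shape $at_1^2t_2t_3+t_1^3\ell(t_1,t_2,t_3)$ with $\ell$ linear. This has a
non-singular zero with $t_1=1$, and the lemma follows.

\begin{lemma}\label{norm}
Suppose that $q>2$ and that the subspace $U$ contains no hyperbolic pair.
Then $\dim U=d_0+d_1+d_2+d_3$, where for each $r$ there are $d_r$ vectors in
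$U$ on which the $r$-reduction is defined and has only the trivial zero.
Moreover $d_r\le4$.
\end{lemma}

By Lemma \ref{newton} the compact open set
$\Lambda_r=\{\x\in U:\nu(\x)\ge r\}$ is closed under addition, and so is a
lattice. Since $\Lambda_{r+4}=\pi\Lambda_r$, the quotients
$\Lambda_r/\Lambda_{r+1}$ for $0\le r\le3$ are $\F_q$-spaces whose
dimensions $d_r$ add up to $\dim U$. We lift a basis of each and apply Lemma
\ref{pairs}(ii). The bound $d_r\le4$ is Chevalley's theorem.

Two more terms will be useful. A system of equations \emph{excludes} a level
if none of its non-zero solutions has that level. A vector $\z$ is
\emph{perpendicular} to a subspace $\Pi$ if $L(\w,\z)=H(\w,\z)=0$ for every
$\w\in\Pi$. When $\dim\Pi\le2$ this amounts to at most four linear and three
quadratic equations for $\z$. It implies that
\begin{equation}\label{perp}
F(\w+u\z)=F(\w)+L(\z,\w)u^3+F(\z)u^4\qquad(\w\in\Pi).
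\end{equation}

\section{General $\mathfrak{p}$-adic Fields}\label{secall}

Here we introduce extremal vectors and use them to prove Theorem \ref{all}.
They will be needed again in \S\ref{sec2}.

We shall build up a list of linear and quadratic forms, starting from the
empty list. At any stage $X$ denotes their set of common zeros. If there are
$a$ linear and $j$ quadratic forms then $X\ne\{\mathbf{0}\}$ as long as
$n>a+\beta(j)$. To \emph{select} a vector means to carry out the following
steps. Take a linear form $\phi$ which does not vanish identically on $X$.
Choose $\be\in X-\{\mathbf{0}\}$ to maximize $|\phi(\be)|^4/|F(\be)|$, as we
may by compactness. Then add to the list the form $\phi$, and the linear form
\[\y\mapsto Q(\be+\y)-Q(\be)-Q(\y)\]
for each quadratic form $Q$ already present. A selection therefore costs
$j+1$ linear forms. We are free to rescale $\be$, and to add further forms
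to the list between selections.

\begin{lemma}\label{ext}
Let $\be_1,\dots,\be_k$ be some of the selected vectors, in order of
selection, and let $\y$ lie in the current set $X$. Then the span of
$\be_1,\dots,\be_k,\y$ is contained in the set from which $\be_1$ was
selected. Moreover
\[\nu(\be_1+\w)\le\nu(\be_1)\]
for every $\w$ in the span of $\be_2,\dots,\be_k,\y$.
\end{lemma}

All the vectors lie in the set in question, and they are pairwise orthogonal
with respect to each quadratic form defining it. This gives the first
assertion. The second follows from the choice of $\be_1$, since the
corresponding form $\phi$ satisfies $\phi(\be_1+\w)=\phi(\be_1)\ne0$.

Now suppose that $n>632$ and $q>2$. After each selection of a vector $\be$
we add the quadratic form $H(\be,\cdot)$ to the list. Sixteen selections
produce 16 quadratic forms and $1+2+\dots+16=136$ linear ones. Since
$136+\beta(16)\le632$ we can make a seventeenth. Five of the vectors, say
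$\be_1,\dots,\be_5$ in order of selection, have the same level, and we scale
them so that $\nu(\be_i)=r$. Their $r$-reduction is defined, by Lemma
\ref{pairs}(ii), and it has a non-trivial zero by Chevalley's theorem. We
may take the first non-zero coordinate of this zero to be 1. Lifting it
gives $\nu(\be_i+\w)>r$ for some $i$ and some $\w$ in the span of the later
vectors, contrary to Lemma \ref{ext}.

When $q=2$ we use the following result instead.

\begin{lemma}\label{close}
Let $q=2$. Suppose that $\be$ and $\be'$ have been selected, in this order,
that $\nu(\be)=\nu(\be')=r$, and that $H(\be,\be')=0$. Then there is no
$\y\in X$ of level $r$ such that
\[H(\be,\y)=H(\be',\y)=H(\be+\be',\y)=0,\qquad
L(\be+\be',\y)=L(\be,\y)+L(\be',\y).\]
\end{lemma}

Suppose there is such a $\y$, scaled so that $\nu(\y)=r$. Each of the seven
non-empty sums of $\be,\be',\y$ has $\nu\ge r$ by Lemma \ref{newton}, and
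$\nu\le r$ by Lemma \ref{ext}. On the other hand the equations give
\[F(\be+\be'+\y)-F(\be+\y)-F(\be'+\y)=F(\be+\be')-F(\be)-F(\be')-F(\y).\]
Dividing by $\pi^r$ and reducing, we find that $3=4$ in $\F_2$. This proves
the lemma.

For $q=2$ we therefore add $H(\be,\cdot)$ when a level is selected for the
first time, and the other equations of Lemma \ref{close} when it is selected
for the second time. After eight selections every level is excluded. We have
then used 12 quadratic forms and fewer than 136 linear forms, so that again
$n\le632$. This completes the proof of Theorem \ref{all}.

\section{Theorem \ref{odd} --- A Preliminary Lemma}\label{secplane}

In this section and the next two we take $K=\Q_p$ with $p$ odd, and
$\pi=p$. The following lemma is the source of our saving.

\begin{lemma}\label{parity}
Suppose that there is a hyperbolic pair spanning a plane $\Pi$ whose
non-zero vectors all have levels of the same parity $\ep$. Then there is a
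system of four linear and three quadratic equations with the following
property.
\begin{enumerate}
\item[(i)] If $p\ne5$ it excludes both levels of parity $\ep$.
\item[(ii)] If $p=5$ and $r$ has parity $\ep$, then $5^{-r}F(\z)$ has the
same residue modulo $5$ for all solutions $\z$ with $\nu(\z)=r$.
\end{enumerate}
\end{lemma}

Let us say that a plane \emph{controls} the level $r$ if it has a basis
$\x,\y$ on which the $r$-reduction is $s^2N(s,t)$, with $N$ an anisotropic
quadratic form over $\F_p$. We first show that the equations for
perpendicularity to such a plane have the required effect at level $r$.

Let $\z$ be perpendicular to the plane, with $\nu(\z)=r$. Since
$\nu(\y)>r$, Lemma \ref{newton} and (\ref{perp}) show that the $r$-reduction
on $\x,\y,\z$ is
\[s^2N(s,t)+c'su^3+d'u^4,\qquad d'\ne0.\]
We put $s=1$ and complete the square in $t$. It follows that there is no
non-singular affine point over $\F_p$ on a curve
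\[t^2=\psi(u)=\mu+cu^3+du^4.\]
Here $d=-d'/N(0,1)$, and $\mu$ is a quadratic non-residue depending only on
$N$.

Suppose that $p\ge7$. If $\psi$ is squarefree the curve has genus one, and
it has at least $p+1-2\sqrt p-2>0$ affine points, all non-singular.
Otherwise, since $\psi'=u^2(3c+4du)$ and $\psi(0)\ne0$, we have
$\psi=(u-u_0)^2\psi_1$ with $u_0\in\F_p$ and $\psi_1$ squarefree. The conic
$t^2=\psi_1(u)$ has at least $p-3$ affine points with $u\ne u_0$, and these
give non-singular points on our curve. In either case we have a
contradiction.

If $p=3$ then $\psi'(\pm1)\ne0$. Hence $\psi(1)$ and $\psi(-1)$ must both
equal $\mu$, the only non-residue. This gives $d=0$, which is again a
contradiction.

Finally let $p=5$. If $c\ne0$ then $\psi$ takes four distinct values on
$\F_5^*$, one of which is a non-zero square. Hence $c=0$. Then
$\psi'(1)\ne0$, so that $\mu+d$ must be a non-residue. Thus $\mu+d=-\mu$,
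and this determines $d'$, as claimed.

It remains to construct a suitable plane. The function $\delta$ is bounded
above on pairs of non-zero vectors, by compactness, and it is positive on
hyperbolic pairs. Choose $\x,\y\in\Pi$ for which $\delta=\delta(\x,\y)$ is
maximal. They are linearly independent, since $\delta(\x,\x)=-2v(6)\le0$.

We claim that $h(\x,\y)$ has parity $\ep$. If not, we can scale $\y$ so that
$h(\x,\y)=\nu(\x)-1$. Then $\nu(\y)=h(\x,\y)+\delta-1\ge h(\x,\y)$, and the
inequality is strict by parity. The pair is now hyperbolic, and (\ref{hyp})
produces a vector in $\Pi$ whose level has the wrong parity.

We may therefore scale $\y$ so that $h(\x,\y)=\nu(\x)=r$, say. Then
$\nu(\y)>r$, and the $r$-reduction is $s^2N(s,t)$ with $N(1,0)N(0,1)\ne0$.
If $N(1,\tau)=0$ for some $\tau$, which we lift to $\Z_p$, then
$\nu(\x+\tau\y)>r$, while
\[H(\x+\tau\y,\y)=H(\x,\y)+3\tau L(\y,\x)+6\tau^2F(\y)\]
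still has valuation $r$. This contradicts the maximality of $\delta$. Hence
$N$ is anisotropic and $\Pi$ controls the level of $\x$. By symmetry it
controls the level of $\y$, and if these levels differ we are done.

Suppose they are the same. We rescale so that $\nu(\y)=r$ and
$h(\x,\y)=r-2$. Then $\nu(\x)=r-4+\delta$ is congruent to $r$ modulo 4, and
so is at least $r$. If perpendicularity to $\Pi$ excludes the level $r-2$ we
are again done. Otherwise take $\z$ perpendicular to $\Pi$ with
$\nu(\z)=r-2$, and let $\Pi'$ be the span of $\x+\z$ and $\y$. By
(\ref{perp}) and Lemma \ref{newton}, the $(r-2)$-reduction on these two
vectors is $s^2(ds^2+\gamma t^2)$ with $d\gamma\ne0$. It has no non-singular
zero, so that $\Pi'$ controls the level $r-2$. Moreover (\ref{perp}) yields
\[F(s\y+tp(\x+\z))\equiv F(s\y+tp\x)\pmod{p^{r+1}}.\]
Since $h(\y,p\x)=\nu(\y)=r$, the previous paragraph shows that the
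$r$-reduction on $\y,p\x$ is $s^2N(s,t)$ with $N$ anisotropic. Thus $\Pi'$
controls the level $r$ as well, and Lemma \ref{parity} is proved.

\section{Theorem \ref{odd} --- $p\ne5$}

We need Heath-Brown's result on ternary forms over $\F_p$. Call a form
$As^4+Bst^3+Ct^4$ with $AC\ne0$ \emph{standard}. We give it type 0 if it can
be obtained from $s^4-4st^3+3t^4$ by scaling the form and the variables,
type 1 if $B=0$, and type 2 otherwise.

\begin{lemma}[Heath-Brown]\label{hb}
Let $p\ne2,5$ and let $f(s,t)$ be a standard form over $\F_p$. Then there is
a product $Q(s,t)$ of two independent linear forms over $\F_p$ such that
every form
\[f(s,t)+aQ(s,t)u^2+(bs+ct)u^3+du^4\qquad(d\ne0)\]
over $\F_p$ either has a non-singular zero, or becomes a standard binary
form of higher type than $f$ under some linear substitution.
\end{lemma}

This is Lemma 7 of \cite{HB}, combined with the treatment of its exceptional
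cases at the end of \cite[\S6]{HB}. (The diagonal exceptions occur for
$p=13$ and $29$. In the arXiv version these primes appear as 5 and 13 in the
statement of Lemma 7.) The following consequence is implicit in
\cite[\S6]{HB}. We include the deduction because we need it for one level at
a time.

\begin{lemma}\label{one}
If $p\ne2,5$, each level $r$ is excluded by some system of four linear and
two quadratic equations.
\end{lemma}

We may assume that there is a vector $\x$ with $\nu(\x)=r$. If no pair of
vectors has a standard $r$-reduction, then the equations
$L(\x,\z)=H(\x,\z)=0$ exclude the level $r$, by Lemma \ref{newton}.

Otherwise choose a pair $\x,\y$ whose $r$-reduction $f$ is standard and of
the highest possible type, and lift the corresponding form $Q$ to $\Z_p$. We
require $L(s\x+t\y,\z)$ to vanish identically in $s,t$, and $H(s\x+t\y,\z)$
to be a scalar multiple of $Q(s,t)$. A solution with $\nu(\z)=r$ would give
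\[p^{-r}F(s\x+t\y+u\z)=p^{-r}F(s\x+t\y)+aQ(s,t)u^2+(bs+ct)u^3+du^4\]
with $d$ a unit. If $a,b,c$ were not all integral there would be a non-zero
reduction $a'Q(s,t)u^2+(b's+c't)u^3$. This has a non-singular zero, at
$(0,0,1)$ if $(b',c')\ne(0,0)$, and above a non-trivial zero of $Q$
otherwise. Hence $a,b,c$ are integral, and Lemma \ref{hb} contradicts the
choice of $f$. This proves the lemma.

We can now prove Theorem \ref{odd}(i). Suppose that $n>64$, and fix a parity
$\ep$. By Lemma \ref{one} we can exclude the two levels of the opposite
parity by eight linear and four quadratic equations. Since
$n>8+\beta(4,8)$, their solution set contains a vector space $U$ of
dimension 9. At most two levels occur in $U$, so that by Lemma \ref{norm} it
must contain a hyperbolic pair. Lemma \ref{parity} now provides four linear
and three quadratic equations which exclude both levels of parity $\ep$ in
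the whole of $\Q_p^n$.

We do this for each parity in turn, and keep only the equations supplied by
Lemma \ref{parity}. We obtain eight linear and six quadratic equations with
no non-trivial common solution. This is impossible, since $n>8+\beta(6)$.

\section{Theorem \ref{odd} for $p=5$}\label{sec5}

In place of Lemma \ref{one} we use the following.

\begin{lemma}\label{five}
If $p=5$, each level $r$ is excluded by some system of four linear and three
quadratic equations.
\end{lemma}

A binary quartic form $f$ over $\F_5$ has a well-defined value at each of
the six points of the projective line. These six values add up to zero,
because a polynomial of degree less than 8 has sum zero over $\F_5^2$. Let
$m(f)$ be the number of distinct non-zero values. We call $f$
\emph{exceptional} if it takes three non-zero values, with multiplicities 1,
1 and 4.

We may assume that the level $r$ occurs. Among all pairs $\x,\y$ on which
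the $r$-reduction $f$ is defined, choose one with $m(f)\ge1$ maximal.
Subject to this, take $f$ to be non-exceptional if possible. We claim that
perpendicularity to the span of $\x$ and $\y$ excludes the level $r$. If
not, then (\ref{perp}) and Lemma \ref{newton} give an $r$-reduction which,
after division by a non-zero constant, is
\[g(w,u)=f(w)+\ell(w)u^3+u^4\qquad(w\in\F_5^2),\]
with $\ell$ linear. In each case we shall find a line on which $g$
contradicts the choice of $f$.

Suppose first that $\ell\ne0$. Five of the six points have a representative
$w$ with $\ell(w)=1$, and for these
\[g(tw,1)=f(w)t^4+t+1.\]
Unless $f(w)=4$ this has the non-zero root $t=-1-f(w)$, and the root is
simple unless $f(w)=2$. Hence $f(w)\in\{2,4\}$ at all five points. If
$f(w)=4$ at one of them then $g(tw,1)$ takes all four non-zero values, while
$m(f)\le3$. Otherwise $g(tw,1)$ takes the values 1, 2 and 4, while
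$m(f)\le2$.

Now suppose that $\ell=0$. Then $f$ omits the value 4, since $g$ has no
non-singular zero. On the line joining $(w,0)$ to $(0,1)$ the form $g$ takes
the values 1, $f(w)$ and $f(w)+1$. If $m(f)\le2$ we obtain more than $m(f)$
non-zero values in this way, by taking $f(w)\in\{2,3\}$ if possible, and
$f(w)=1$ otherwise. Hence the non-zero values of $f$ are exactly 1, 2 and 3.

Given one of the six points $w_0$, let $\lambda$ be a non-zero linear form
vanishing there. On the line $u=\lambda(w)$ the form $g$ takes the value
$f(w_0)$ at $w_0$, and $f(w)+1$ at the other five points. If $f$ has a zero
we take $w_0$ to be a point where $f$ has a repeated value. If $f$ takes the
value 1 twice we take $f(w_0)=1$. In either case all four non-zero values
occur on the line. In the remaining case, since the values of $f$ add up to
zero, they are $1,2,3,3,3,3$, so that $f$ is exceptional. Taking $f(w_0)=3$
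we obtain the values $2,3,3,4,4,4$. This form has $m=3$ and is not
exceptional, which completes the proof of the lemma.

To deduce Theorem \ref{odd}(ii), suppose that $n>120$. By Lemma \ref{quad}
any eight linear and six quadratic forms vanish on a common vector space of
dimension 9. Arguing as in the previous section, with Lemma \ref{five} in
place of Lemma \ref{one}, we see that Lemma \ref{parity} applies to both
parities. Let $U$ be a space of dimension 9 on which the two resulting
systems vanish.

For each $r$, all vectors $\z\in U$ with $\nu(\z)=r$ give the same residue
$5^{-r}F(\z)$. Since $\gamma s^2t^2$ takes both values $\pm\gamma$, there is
no hyperbolic pair in $U$. Moreover each $d_r$ in Lemma \ref{norm} is at
most 1, because six equal non-zero elements of $\F_5$ cannot add up to zero.
Thus $\dim U\le4$, which is a contradiction.

\section{The Proof of Theorem \ref{even}}\label{sec2}

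We now take $K=\Q_2$ and $\pi=2$, and assume that $n>130$. We shall select
vectors as in \S\ref{secall}, in two stages. Quadratic forms are added to
the list only in the first stage. The final count will show that the set $X$
never becomes trivial, so that all the selections are possible.

In the first stage each level is in one of four states, namely open (O),
marked (M), weakly marked (W) or closed (C). Initially all four are open. We
select a vector $\be$, of level $r$ say, and proceed as follows.
\begin{enumerate}
\item[(a)] If $r$ is open and $r-1$ is not closed, we add the quadratic form
$H(\be,\cdot)$ to the list, and $r$ becomes marked by $\be$.
\item[(b)] If $r$ is open and $r-1$ is closed, we add the linear form
$L(\be,\cdot)$, and $r$ becomes weakly marked by $\be$.
\item[(c)] If $r$ is already marked, we add the two further quadratic forms
and the one linear form required by Lemma \ref{close}. The level $r$ is then
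excluded, and becomes closed.
\end{enumerate}
We repeat this until levels of both parities have been selected, or until
two levels are closed. In particular (b) can occur only at the last step.
Let $X^*$ be the set $X$ at the end of this stage.

Multiplying $F$ by a power of 2 permutes the levels cyclically. Before the
last step we may therefore suppose that the odd levels are open, and that
the levels 0 and 2 are in states MO, MM, CO or CM. After a further cyclic
permutation if necessary, the final states of the levels $0,1,2,3$ are given
by one of the seven cases in Table 1. The table records the number $j$ of
quadratic forms, and an upper bound $a$ for the number of linear forms used
so far. For example, CMO is never a final pattern for the levels $0,1,2$,
because of rule (b), while COMM is reached most expensively by selecting the
levels $0,0,2,3$ in that order, at a cost of $1+3+4+5=13$ linear forms. The
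other columns will be explained below.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|r|c|c}
States & $j$ & $a$ & Block & Unsafe parity & \multicolumn{1}{c|}{$D$} & Cost
& Total\\ \hline
MMOO & 2 & 3 & $\{0,1\}$ & even & $4+3+6=13$ & 49 & 127\\
 & & & $\{2\}$ & odd & $3+6=9$ & 33 & \\
 & & & $\{3\}$ & none & $4+8=12$ & 34 & \\ \hline
MMMO & 3 & 6 & $\{0,1\}$ & none & $4+3+6=13$ & 49 & 130\\
 & & & $\{2\}$ & odd & $3+3=6$ & 26 & \\
 & & & $\{3\}$ & none & $3+6=9$ & 33 & \\ \hline
COOM & 4 & 8 & $\{1,2,3\}$ & none & $4+8+6=18$ & 86 & 118\\ \hline
COMM & 5 & 13 & $\{1,2,3\}$ & none & $4+3+6=13$ & 73 & 126\\ \hline
CWOO & 3 & 9 & $\{1,2\}$ & odd & $3+6=9$ & 41 & 122\\
 & & & $\{3\}$ & odd & $4+8=12$ & 56 & \\ \hline
CWMO & 4 & 14 & $\{1,2\}$ & odd & $3+3=6$ & 31 & 118\\
 & & & $\{3\}$ & odd & $3+6=9$ & 49 & \\ \hline
COCO & 6 & 14 & $\{1\}$ & odd & $4$ & 25 & 120\\
 & & & $\{3\}$ & odd & $4$ & 25 &
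\end{tabular}
\caption{The seven cases.}
\end{table}

We proceed to study $F$ on $X^*$, beginning with a general observation.

\begin{lemma}\label{Lcond}
Let $\x$ be a selected vector, and let $\y\ne\mathbf{0}$ lie in $X$ at some
later time. If $L(\x,\y)=0$ and $\delta(\x,\y)>0$, then $h(\x,\y)$ and
$\nu(\x)$ have opposite parity.
\end{lemma}

If not, scale $\y$ so that $h(\x,\y)=\nu(\x)=r$. Then $\nu(\y)>r$, and
$v(L(\y,\x))>r$ by Lemma \ref{newton}. Hence
$F(\x+\y)\equiv F(\x)+H(\x,\y)\equiv0\pmod{2^{r+1}}$, contrary to Lemma
\ref{ext}.

Now let $r$ be an integer whose level is marked or weakly marked by $\be$,
and scale $\be$ so that $\nu(\be)=r$. We define the cubic polynomial
\[P_r(\y)=2^{-r}\{F(\be+\y)-F(\be)-F(\y)\}
=P_r^{(1)}(\y)+P_r^{(2)}(\y)+P_r^{(3)}(\y),\]
where $P_r^{(i)}$ is homogeneous of degree $i$.

\begin{lemma}\label{P}
For non-zero $\y\in X^*$ and $1\le i\le3$ we have
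\begin{equation}\label{Pbound}
v(P_r^{(i)}(\y))\ge i(\nu(\y)-r)/4.
\end{equation}
If moreover $\nu(\y)\ge r$, then
\begin{equation}\label{Pcong}
P_r(\y)\equiv2^{-r}F(\y)\pmod2.
\end{equation}
\end{lemma}

We first show that $\delta(\be,\y)\le0$. In state M this is clear, since
$H(\be,\y)=0$. In state W suppose that $\delta(\be,\y)>0$. By Lemma
\ref{Lcond} we can scale $\y$ so that $h(\be,\y)=r-1$, and then
$\nu(\y)\ge r-1$. By (\ref{hyp}), either $\y$ or $\be+\y$ has level $r-1$.
However both lie in the set from which $\be$ was selected, where this level
had already been excluded.

The bound (\ref{Pbound}) now follows from Lemma \ref{newton}. If
$\nu(\y)\ge r$ it shows that $2^{-r}F(\be+\y)$ is integral. This number is
then odd, by Lemma \ref{ext}, as is $2^{-r}F(\be)$. Hence (\ref{Pcong})
holds.

The polynomials $P_r$ restrict the hyperbolic pairs in $X^*$.

\begin{lemma}\label{short}
Suppose that the span of $\x$ and $\y$ lies in $X^*$, that
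$h(\x,\y)=\sigma$, and that $\nu(\y)\ge\sigma+2$. Then none of the following
can occur.
\begin{enumerate}
\item[(i)] The level $\sigma$ is in state {\rm C}, and $\nu(\x)>\sigma$.
\item[(ii)] The level $\sigma$ is in state {\rm M}, and
$\nu(\x)\ge\sigma+2$.
\item[(iii)] The level $\sigma$ is in state {\rm M} or {\rm W}, we have
$\nu(\x)=\sigma+1$, and the coefficient of $t$ in $P_\sigma(\x+t\y)$
vanishes.
\end{enumerate}
\end{lemma}

In each case the pair is hyperbolic, so that $\nu(\x+\y)=\sigma$. This
disposes of (i). In the other two cases $P_\sigma(\x+\y)$ is odd, by
(\ref{Pcong}), and we shall show that it is also even. Write
$C=P_\sigma^{(3)}$. Both $L(\x,\y)$ and $L(\y,\x)$ have valuation greater
than $\sigma$, whence $\nu(2\x+\y)\ge\sigma+2$. Thus (\ref{Pbound}) shows
that $C(\y)$ and $C(2\x+\y)$ are divisible by 4.

In case (ii) the same is true of $C(\x)$ and $C(\x+2\y)$. Every cubic form
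satisfies
\[6C(\x+\y)=C(2\x+\y)+C(\x+2\y)-3C(\x)-3C(\y),\]
so that $C(\x+\y)$ is even. The linear form $P_\sigma^{(1)}$ is even at $\x$
and at $\y$, and $P_\sigma^{(2)}$ vanishes on $X^*$. Hence
$P_\sigma(\x+\y)$ is even.

In case (iii) write $C(s\x+t\y)=c_0s^3+c_1s^2t+c_2st^2+c_3t^3$. Since $c_0$,
$c_3$ and $C(\x+\y)$ are integral, so is $c_1+c_2$. Since 4 divides $c_3$
and $C(2\x+\y)$, the number $2c_1+c_2$ is even. It follows that $c_1$ is
integral and $c_2$ is even. Our hypothesis now gives
\[P_\sigma(\x+\y)=P_\sigma(\x)+P_\sigma^{(2)}(\y)+c_2+c_3.\]
The first two terms on the right are even, by (\ref{Pbound}), and the lemma
follows.

We turn to the second stage. The levels which are not closed are divided
into \emph{blocks} of consecutive integers, as shown in Table 1. Consider a
block with least element $r$. We call a parity \emph{safe} for this block in
either of two situations:
\begin{itemize}
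\item whichever of $r-2$ and $r-3$ has this parity is in state M or C;
\item $r-1$ has this parity and is in state C.
\end{itemize}
Each block has at most one unsafe parity, which is given in the table.

We continue to select vectors $\x$, scaling each so that $\nu(\x)$ belongs
to a block. If this block has an unsafe parity we add one more linear form
in $\y$ to the list. When $\nu(\x)$ has the unsafe parity this form is
$L(\x,\y)$. Otherwise it is the coefficient of $t$ in
$P_{\nu(\x)-1}(\x+t\y)$. One sees from the table that in the latter
situation the level $\nu(\x)-1$ is always in state M or W.

\begin{lemma}\label{block}
Let $\x$ be selected in the second stage, in a block with least element $r$.
If $\y$ lies in $X$ at a later time and $\nu(\y)\ge r$, then
$h(\x,\y)\ge r-1$.
\end{lemma}

Suppose that $h=h(\x,\y)\le r-2$. The span of $\x$ and $\y$ lies in $X^*$,
by Lemma \ref{ext}. Multiplying $\y$ by a non-negative power of 2, we can
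raise $h(\x,\y)$ to any value $\sigma\ge h$ of the same parity, and we shall
still have $\nu(\y)\ge\sigma+2$. If the parity of $h$ is safe we take
$\sigma$ to be $r-3$, $r-2$ or $r-1$, as in the definition, and contradict
part (i) or (ii) of Lemma \ref{short}. If it is unsafe and agrees with that
of $\nu(\x)$ we contradict Lemma \ref{Lcond}. In the remaining case we take
$\sigma=\nu(\x)-1$ and contradict Lemma \ref{short}(iii). This proves the
lemma.

For a block $\{r,\dots,r'\}$ put $\rho=r$ if the level $r-1$ is closed, and
$\rho=r-1$ otherwise. To each $i$ with $\rho\le i\le r'$ we attach a
function $T_i$ and a number $D_i$, as follows.
\[\begin{array}{l|c|c}
 & T_i & D_i\\ \hline
i=\rho,\ \mbox{open} & 2^{-\rho}F & 4\\[2pt]
i=\rho\ \mbox{or}\ \rho+1,\ \mbox{in state M or W} & P_i & 3\\[2pt]
i=\rho+1,\ \mbox{open, with $\rho$ open} & \binom{2^{-\rho}F}{2} & 8\\[3pt]
i=\rho+1,\ \mbox{open, with $\rho$ in state M or W} &
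\binom{2^{-\rho}F}{2} & 6\\[3pt]
i=\rho+2,\ \mbox{in state M} & \binom{2P_i}{2} & 6
\end{array}\]
This covers every situation arising in Table 1, where the sum
$D=D_\rho+\dots+D_{r'}$ is displayed.

\begin{lemma}\label{chev}
Suppose that $D-1$ vectors $\x_1,\dots,\x_{D-1}$ belonging to a given block
have been selected in the second stage. Then one can exclude all the levels
of the block by adding a single linear form to the list.
\end{lemma}

Let $\x_D$ be any vector in the current set $X$ with
$r\le\nu(\x_D)\le r'$, and consider
\[\w=t_1\x_1+\dots+t_D\x_D,\qquad(t_1,\dots,t_D)\in\{0,1\}^D.\]
These vectors lie in $X^*$. Lemmas \ref{block} and \ref{pairs}(i) give
$\nu(\w)\ge r-1$, and hence $\nu(\w)\ge\rho$. Lemma \ref{ext} shows that
$\nu(\w)\le r'$ unless all the $t_k$ vanish.

By (\ref{Pbound}), the values $P_i(\w)$ for $i\le\rho+1$, and $2P_i(\w)$ for
$i=\rho+2$, are integral. Thus each $T_i(\w)$ is integral. Moreover
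$T_i(\w)$ is odd when $\nu(\w)=i$. This follows from (\ref{Pcong}) and the
congruence $\binom{2b}{2}\equiv b\pmod2$. Since every $T_i$ vanishes at the
origin, we conclude that
\begin{equation}\label{prod}
\prod_{i=\rho}^{r'}\bigl(1+T_i(\w)\bigr)\equiv\prod_{k=1}^D(1+t_k)\pmod2
\end{equation}
on $\{0,1\}^D$.

Every function $\{0,1\}^D\to\Z_2$ has a unique expansion $\sum_I a_It_I$
with $a_I\in\Z_2$, where $t_I=\prod_{k\in I}t_k$. The same holds for
functions with values in $\F_2$. Suppose the function is $G(\w)$, for a
polynomial $G$ of degree at most $d$ over $\Q_2$. Then $a_I=0$ for $\#I>d$.
For $\#I=d$ the coefficient $a_I$ is the complete polarization of the part
of $G$ of degree $d$, evaluated at the $\x_k$ with $k\in I$. It is therefore
linear in each of these vectors. We call these the \emph{top coefficients}
of $G$. We also have
\[\binom{G(\w)}{2}=\sum_I\binom{a_I}{2}t_I+\sum_{\{I,J\}}a_Ia_Jt_{I\cup J},\]
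the second sum being over unordered pairs of distinct sets. This has degree
at most $2d$, and its terms of degree $2d$ come from products of two top
coefficients with disjoint index sets.

When $\rho$ is in state M or W and $G=2^{-\rho}F$ we can say more. By
(\ref{Pcong}) the $a_I$ are congruent modulo 2 to the corresponding
coefficients of $P_\rho$. Hence $\binom{G(\w)}{2}$ has degree at most 6
modulo 2, and its terms of degree 6 come from products of two top
coefficients of $P_\rho$ with disjoint index sets.

Thus $T_i(\w)$ has degree at most $D_i$ modulo 2 in every case. Since
$\sum D_i=D$, the coefficient of $t_1\cdots t_D$ on the left of (\ref{prod})
is congruent to a fixed sum of products of top coefficients, the index sets
in each product forming a partition of $\{1,\dots,D\}$. Exactly one factor
in each product involves $\x_D$. The sum is therefore $\ell(\x_D)$, for a
linear form $\ell$ over $\Q_2$ determined by $\x_1,\dots,\x_{D-1}$. Now
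(\ref{prod}) shows that $\ell(\x_D)$ is odd for every admissible choice of
$\x_D$. Adding $\ell$ to the list therefore excludes the block, and the
lemma is proved.

We apply Lemma \ref{chev} to each block as soon as it has received $D-1$
vectors. The number of linear forms spent on a block is then at most
\[(D-1)(j+1+\eta)+1,\]
where $\eta=1$ if the block has an unsafe parity and $\eta=0$ otherwise.
This is the cost shown in Table 1. The last column of the table is the sum
of $a$, the costs of the blocks, and the bound for $\beta(j)$ from Lemma
\ref{quad}. It never exceeds 130. Since $n>130$, the set $X$ contains a
non-zero vector at every point of the construction. The selections therefore
continue until every block has been excluded, and $X$ then contains a
non-zero vector which has none of the four levels. This contradiction proves
Theorem \ref{even}.

\end{document}
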